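\documentclass{elsart}
\usepackage{amssymb,amsfonts}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\twomat}[4]{\left(\begin{array}{cc}#1&#2\\#3&#4\end{array}\right)}
\newcommand{\id}{\mathbb{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oU}{\overline{U}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{frontmatter}
\title{Norm Compression for Positive Semidefinite Matrices with Many Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a positive semidefinite matrix $A=[A_{ij}]$ with $d\times d$ blocks we prove the Schatten norm inequality
$$
\|A\|_q^q\le\Big(\sum_i\|A_{ii}\|_q^q\Big)^{2-q}\Big(\sum_{i,j}\|A_{ij}\|_q^q\Big)^{q-1},\quad 1\le q\le2,
$$
and its reverse for all other $q>0$. For $1<q<2$ this improves Audenaert's norm compression inequality, by an unbounded factor, once the ratio of the two sums exceeds 2. The smaller of the two bounds is optimal when this ratio is an integer or at most 2, and it is always within a factor $129/128$ of the best bound in terms of these sums.
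For $1<q<2$ we also consider the norms of the individual blocks. We find the exact maximum of $\|A\|_q$ under upper bounds on these norms when the non-zero off-diagonal blocks form a bipartite graph. For general patterns we show that the sharp bound is not computable: every computable bound is too large by a power of $d$ for infinitely many $d$.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In \cite{a06}, Audenaert bounded the Schatten norm of a positive semidefinite (PSD) block matrix from above by the norms of its blocks:
\be\label{two}
\left\|\twomat{B}{C}{C^*}{D}\right\|_q^q\le\|B\|_q^q+\|D\|_q^q+(2^q-2)\|C\|_q^q,\quad 1\le q\le2.
\ee
This complements a lower bound of King \cite{king}. For a non-zero PSD matrix $A=[A_{ij}]_{i,j=1}^d$ with square diagonal blocks, put
$$
S=\sum_i\|A_{ii}\|_q^q,\qquad T=\sum_{i,j}\|A_{ij}\|_q^q,\qquad t=T/S.
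$$
The ratio $t$ lies between 1 and $d$. Iterating (\ref{two}), Audenaert obtained
\be\label{old}
\|A\|_q^q\le S\,\big(1+(2^{q-1}-1)(t-1)\big),\quad 1\le q\le2,
\ee
which refines, for PSD matrices, the bound $\|A\|_q^q\le T$ of Bhatia and Kittaneh \cite{bk}.

Following \cite{a06}, we call a bound \textit{sharp} if it cannot be improved at any possible value of the quantities that enter it. Audenaert showed that (\ref{old}) is not sharp for $d\ge3$, by examining matrices whose blocks all have the same norm. He asked for better bounds, and left open whether that problem has a reasonable answer at all.

Subsequent work has extended the range of $q$. The reverse of (\ref{two}) was proven for $0<q\le1$ and $2\le q\le3$ in \cite{a12}, where the duality argument of \cite{a06} for $q\ge2$ was withdrawn. The range $q>3$ was settled by Li and Zhou \cite{lz}; see also Zhang \cite{zhang}. In the commutative setting, Ivanisvili and Mooney \cite{im} found the sharp bounds for a sum of two non-negative functions, and proved the analogue of (\ref{old}) for longer sums. For many summands, Chen, Ivanisvili, Madrid and Wang \cite{cimw} proved Carbery's almost-orthogonality inequality in the Schatten classes. That is an upper bound for $q\ge2$, so it lies on the same side as King's bounds.

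The present paper addresses both parts of Audenaert's question. We first show that the linear function of $t$ in (\ref{old}) can be replaced by $t^{q-1}$. This determines the best bound in terms of $S$ and $T$ to within $0.8\%$, uniformly in $d$ and $q\in[1,2]$, and exactly at every integer $t$. Next we keep the block norms separate, and obtain an optimal form of (\ref{two}) for every bipartite pattern of blocks. Block tridiagonal and block arrowhead matrices are examples. Finally we prove that the unrestricted problem has no reasonable answer, in a precise sense: no algorithm approximates the sharp bound, even within a factor $d^{o(1)}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

All matrices are finite, and block sizes are unrestricted. For $q>0$ we write $\|X\|_q=(\trace|X|^q)^{1/q}$.

The \textit{compression} of $A$ is the $d\times d$ matrix $N(A)=[\,\|A_{ij}\|_q^q\,]$. A matrix $N$ is \textit{admissible} if $N=N(A)$ for some PSD $A$. We set
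\begin{eqnarray*}
U(N)&=&\sup\{\|A\|_q^q: A\ge0,\ N(A)=N\},\\
\oU(N)&=&\sup\{\|A\|_q^q: A\ge0,\ N(A)\le N\mbox{ entrywise}\}.
\end{eqnarray*}
Thus $U$ is the sharp upper bound when the block norms are known, and $\oU\ge U$ is the sharp upper bound when they are known from above. Both $N(A)$ and $\|A\|_q^q$ are additive under the blockwise direct sum $[A_{ij}\oplus B_{ij}]$. Direct sums of block matrices are always taken in this sense.

Write $A_{ij}=V_i^*V_j$ and put $G_i=V_iV_i^*$. Since $XX^*$ and $X^*X$ have the same non-zero eigenvalues,
\be\label{gram}
\|A\|_q^q=\trace\Big(\sum_iG_i\Big)^q,\qquad
N(A)_{ij}=\trace(G_i^{1/2}G_jG_i^{1/2})^{q/2}.
\ee
In particular, $A_{ij}=0$ if and only if $G_iG_j=0$. Every family of PSD matrices $G_i$ arises in this way, from $A_{ij}=G_i^{1/2}G_j^{1/2}$. H\"older's inequality gives $N_{ij}^2\le N_{ii}N_{jj}$ for admissible $N$.

The Araki--Lieb--Thirring inequality \cite{araki} states that, for $G,H\ge0$,
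\be\label{alt}
\trace G^{q/2}H^{q/2}\le\trace(G^{1/2}HG^{1/2})^{q/2},\quad 0<q\le2,
\ee
and that the reverse holds for $q\ge2$.

If $G$ and $H$ have orthonormal eigenbases $e_\alpha$ and $f_\beta$, with eigenvalues $g_\alpha$ and $h_\beta$, then
\be\label{ns}
\trace\phi(G)\chi(H)=\sum_{\alpha,\beta}w_{\alpha\beta}\,\phi(g_\alpha)\chi(h_\beta),
\qquad w_{\alpha\beta}=|\langle e_\alpha,f_\beta\rangle|^2.
\ee
The matrix $w$ is doubly stochastic. This is a standard way of passing from scalar inequalities to trace inequalities; see \cite{a12,ns}.

For $1<q<2$ there is a constant $c_q>0$ with
\be\label{rep}
x^q=c_q\int_0^\infty(e^{-sx}-1+sx)\,s^{-q-1}\,ds,\quad x\ge0.
\ee
As observed in \cite{a12}, the Golden--Thompson inequality $\trace e^{-s(G+H)}\le\trace e^{-sG}e^{-sH}$ then gives
\be\label{gt}
\trace(G+H)^q\le\sum_{\alpha,\beta}w_{\alpha\beta}(g_\alpha+h_\beta)^q,\quad 1<q<2.
\ee

Finally, let $\varphi(x,y)=(x+y)^q-x^q-y^q$. We need the upper bound of Ivanisvili and Mooney \cite{im} in the following form.

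\begin{lemma}\label{lem:im}
Let $1<q<2$, and let $f,g$ be non-negative functions in $L^q$. There are numbers $x,y\ge0$ with
$$
x^q\le\int f^q,\quad y^q\le\int g^q,\quad (xy)^{q/2}=\int(fg)^{q/2},\quad
\int\varphi(f,g)\le\varphi(x,y).
$$
\end{lemma}
\textit{Proof.}
Call the first three integrals $a,b,c$, and assume $a\le b$. If $c=0$, take $x=y=0$. Otherwise put $\gamma=\min(a/c,1)$. The theorem of \cite{im} states that
$$
\int\varphi(f,g)\le c\,\big((\gamma^{1/q}+\gamma^{-1/q})^q-\gamma-\gamma^{-1}\big).
$$
Take $x^q=c\gamma$ and $y^q=c/\gamma$. Then $x^q\le a$, and $y^q\le b$ because $c^2\le ab$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}

\begin{theorem}\label{th:main}
Let $A\ne0$ be a PSD matrix with $d\times d$ blocks, and let $N=N(A)$. For $1\le q\le2$,
\be\label{new}
\|A\|_q^q\le S^{2-q}\,T^{q-1}.
\ee
More generally, if $u_i,v_i>0$ satisfy $u_i^{2-q}v_i^{2q-2}=1$ for every $i$, then
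\be\label{weighted}
\|A\|_q^q\le\Big(\sum_iu_iN_{ii}\Big)^{2-q}\Big(\sum_{i,j}v_iv_jN_{ij}\Big)^{q-1}.
\ee
Both inequalities are reversed for $0<q\le1$ and for $q\ge2$.
\end{theorem}

The right-hand side of (\ref{new}) is $St^{q-1}$. The linear function in (\ref{old}) is the secant of $t^{q-1}$ through $t=1$ and $t=2$. Hence, for $1<q<2$, (\ref{new}) is strictly stronger than (\ref{old}) whenever $t>2$.

The weights allow blocks of very different norms to be treated efficiently. Discard any zero block rows and columns. The choice $u_i=\|A_{ii}\|_q^{1-q}$, $v_i=\|A_{ii}\|_q^{1-q/2}$ then gives a refinement of the bound $\|A\|_q\le\sum_i\|A_{ii}\|_q$, with equality for every $A$ of rank one. Another choice gives a row-by-row version, which implies (\ref{new}) by H\"older's inequality.

\begin{corollary}
For $1\le q\le2$,
$$
\|A\|_q^q\le\sum_iN_{ii}^{2-q}\Big(\sum_jN_{ij}\Big)^{q-1}.
$$
\end{corollary}
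\textit{Proof.}
We may assume that all $N_{ii}>0$. Put $t_i=\sum_jN_{ij}/N_{ii}$, $u_i=t_i^{q-1}$ and $v_i^2=t_i^{q-2}$. The first sum in (\ref{weighted}) equals $\sum_iN_{ii}t_i^{q-1}$. The second is at most this quantity, because $2v_iv_j\le v_i^2+v_j^2$.
\qed

To discuss sharpness, we combine (\ref{old}) and (\ref{new}) into
\be\label{both}
\|A\|_q^q\le S\,\Theta(t),\qquad
\Theta(t)=\min\big\{1+(2^{q-1}-1)(t-1),\ t^{q-1}\big\}.
\ee
Let $\ell(t)$ be the piecewise linear function that interpolates $t^{q-1}$ at the positive integers.

\begin{theorem}\label{th:sharp}
Let $1\le q\le2$, $d\ge2$, $S>0$ and $1\le t\le d$. Let $N$ be the $d\times d$ matrix with diagonal entries $S/d$ and off-diagonal entries $S(t-1)/(d(d-1))$. Then $N$ is admissible, and
$$
S\,\ell(t)\le U(N)\le S\,\Theta(t).
$$
We have $\Theta(t)=\ell(t)$ if $t\le2$ or $t$ is an integer. In all other cases
$$
\frac{\Theta(t)}{\ell(t)}\le1+\frac{1}{32\lfloor t\rfloor^2}\le\frac{129}{128}.
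$$
\end{theorem}

So no bound in terms of $S$, $T$ and $d$ beats (\ref{both}) by more than the factor $129/128$. In comparison, for fixed $1<q<2$, (\ref{old}) exceeds the optimum by a factor of order $t^{2-q}$. The example used in \cite{a06} to show that (\ref{old}) is not sharp has $t=d$, and gives equality in (\ref{new}).

We now prescribe the block norms individually. The \textit{graph} of a symmetric matrix $N$ has an edge $\{i,j\}$ whenever $i\ne j$ and $N_{ij}\ne0$.

\begin{theorem}\label{th:bip}
Let $1<q<2$. Let $N$ be a symmetric matrix with non-negative entries whose graph is bipartite, with edge set $E$. Then
\be\label{bip}
\oU(N)=\sum_iN_{ii}+\max\sum_{\{i,j\}\in E}\varphi(x_{ij},x_{ji}).
\ee
The maximum is over all choices of two numbers $x_{ij},x_{ji}\ge0$ for each edge, subject to
\be\label{constr}
\sum_{j:\{i,j\}\in E}x_{ij}^q\le N_{ii},\qquad (x_{ij}x_{ji})^{q/2}\le N_{ij}.
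\ee
The value $\oU(N)$ is attained by a matrix all of whose blocks are diagonal.
\end{theorem}

This contains (\ref{two}). Indeed, by (\ref{rep}),
$$
\varphi(x,y)=c_q\int_0^\infty(1-e^{-sx})(1-e^{-sy})\,s^{-q-1}\,ds.
$$
Since $\log(1-e^{-x})$ is strictly concave in $\log x$, it follows as in \cite{a12} that $\varphi(x,y)\le(2^q-2)(xy)^{q/2}$, with equality only if $x=y$ or $xy=0$. For two blocks, (\ref{bip}) is therefore strictly smaller than the bound (\ref{two}) when $\|C\|_q>\min(\|B\|_q,\|D\|_q)$. The extremal example in \cite{a06} does not cover that range.

Our last result shows that no such formula can cover all graphs. By a \textit{computable bound} we mean a real function $\Phi$ on the admissible matrices with rational entries, of all sizes, with two properties. First, $\Phi(N)\ge U(N)$ for each such $N$. Second, some algorithm, given such an $N$ and a rational $\delta>0$, returns $\Phi(N)$ with error at most $\delta$. Nothing is required of the algorithm when $N$ is not admissible.

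\begin{theorem}\label{th:unc}
Let $1<q<2$ be rational, and let $\Phi$ be a computable bound. There is an $\varepsilon>0$ such that, for infinitely many $d$, some admissible rational $d\times d$ matrix $N$ satisfies
$$
\Phi(N)\ge d^{\varepsilon}\,\oU(N)\ge d^{\varepsilon}\,U(N)>0.
$$
In particular, neither $U$ nor $\oU$ is computable.
\end{theorem}

The endpoints must be excluded, since $U(N)=S$ for $q=1$ and $U(N)=T$ for $q=2$. A power of $d$ is also the largest loss that can be forced, since $S\le\|A\|_q^q\le d^{q-1}S$.

Theorem \ref{th:sharp} is deduced from Theorem \ref{th:main} in Section \ref{sec:sharp}. Theorems \ref{th:main} and \ref{th:bip} are proven in Sections \ref{sec:main} and \ref{sec:bip}, and Theorem \ref{th:unc} in Sections \ref{sec:unc} to \ref{sec:data}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bound (\ref{both}) is nearly sharp}\label{sec:sharp}

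The upper bound in Theorem \ref{th:sharp} is (\ref{both}). For the lower bound, let $J_I$ be the $d\times d$ matrix with entries 1 on $I\times I$ and 0 elsewhere, partitioned into scalar blocks. For $1\le k\le d$, let $B_k$ be the direct sum of the $J_I$ over all subsets $I$ of size $k$, multiplied by ${d-1\choose k-1}^{-1/q}$. Counting subsets gives
$$
N(B_k)_{ii}=1,\qquad N(B_k)_{ij}=\frac{k-1}{d-1}\quad(i\ne j),\qquad \|B_k\|_q^q=d\,k^{q-1}.
$$
Write $t=k+\eta$ with $k=\lfloor t\rfloor$, and put
$$
A=\big((1-\eta)S/d\big)^{1/q}B_k\ \oplus\ \big(\eta S/d\big)^{1/q}B_{k+1},
$$
omitting the second summand if $\eta=0$. Then $N(A)=N$ and $\|A\|_q^q=S\ell(t)$.

By concavity of $t^{q-1}$, we have $\Theta=\ell$ on $[1,2]$ and $\Theta(t)=t^{q-1}$ for $t\ge2$. The error estimate for linear interpolation on $[k,k+1]$ gives
$$
t^{q-1}-\ell(t)\le\frac{(q-1)(2-q)}{8}\,k^{q-3}\le\frac{k^{q-3}}{32}.
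$$
Dividing by $\ell(t)\ge k^{q-1}$ completes the proof of Theorem \ref{th:sharp}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We prove a stronger statement, which will be needed again in Section \ref{sec:data}.

\begin{proposition}\label{prop:sum}
Let $G_1,\ldots,G_d$ be PSD and not all zero, and let $u_i,v_i$ be as in Theorem \ref{th:main}. Put
$$
M=\sum_iG_i,\qquad Y=\sum_iv_iG_i^{q/2},\qquad \sigma=\sum_iu_i\trace G_i^q.
$$
Then, for $1\le q\le2$,
\be\label{sum}
\trace M^q\le\sigma^{2-q}\,(\trace Y^2)^{q-1}.
\ee
The reverse holds for $0<q\le1$ and for $q\ge2$.
\end{proposition}
\textit{Proof.}
For $q=1$ all $u_i=1$, and for $q=2$ all $v_i=1$, so (\ref{sum}) is then an identity. For other $q$, remove the common kernel of the $G_i$, so that $M,Y>0$.

Put $\theta=(2-q)/q$. The condition on the weights gives, for all $g,h>0$,
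\be\label{scalar}
g\,h^{q-1}=(u_ig^q)^{\theta}\,(v_ig^{q/2}h^{q/2})^{1-\theta}.
\ee
Let $H>0$. Sum (\ref{scalar}) over $i$, over the non-zero eigenvalues $g$ of $G_i$ and over the eigenvalues $h$ of $H$, using the weights (\ref{ns}) of the pair $(G_i,H)$. If $1<q<2$, then $0<\theta<1$. H\"older's inequality, raised to the power $q$, yields
\be\label{holder}
(\trace MH^{q-1})^q\le\sigma^{2-q}\,(\trace YH^{q/2})^{2q-2}.
\ee
If $q<1$ or $q>2$, then $\theta\notin[0,1]$, and the reverse H\"older inequality gives (\ref{holder}) in the opposite direction.

Write $m=\trace M^q$ and $y=\trace Y^2$. For $q<2$ we take $H=M$. By the Cauchy--Schwarz inequality, $(\trace YM^{q/2})^2\le my$. For $1<q<2$, (\ref{holder}) therefore gives
$$
m^q\le\sigma^{2-q}(my)^{q-1}.
$$
For $q<1$ the exponent $q-1$ is negative, and the reverse of (\ref{holder}) gives $m^q\ge\sigma^{2-q}(my)^{q-1}$. In both cases we divide by $m^{q-1}$.

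For $q>2$ we take $H=Y^{2/q}$. H\"older's inequality for Schatten norms and the reverse of (\ref{holder}) give
$$
m\,y^{q-1}\ge(\trace MH^{q-1})^q\ge\sigma^{2-q}y^{2q-2},
$$
and we divide by $y^{q-1}$.
\qed

Now take the $G_i$ of (\ref{gram}). Then $\trace M^q=\|A\|_q^q$ and $\sigma=\sum_iu_iN_{ii}$. By (\ref{alt}),
$$
\trace Y^2=\sum_{i,j}v_iv_j\trace G_i^{q/2}G_j^{q/2}\le\sum_{i,j}v_iv_jN_{ij}
$$
for $q\le2$, and the reverse holds for $q\ge2$. Inserting this in Proposition \ref{prop:sum}, with attention to the sign of $q-1$, proves (\ref{weighted}) and its reverse in the stated ranges. Unit weights give (\ref{new}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th:bip}}\label{sec:bip}

Let $I$ and $J$ be the two colour classes of the graph, and suppose that $N(A)\le N$. With the $G_i$ of (\ref{gram}), put $G=\sum_{i\in I}G_i$ and $H=\sum_{j\in J}G_j$.

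Within each class the $G_i$ have mutually orthogonal ranges. Hence $G$ has an orthonormal eigenbasis made up of a basis of $\ker G$ and, for each $i\in I$, eigenvectors $e_\alpha$ of $G_i$, $\alpha\in K_i$, that span the range of $G_i$. Choose an eigenbasis $f_\beta$ of $H$ and index sets $K_j$, $j\in J$, in the same way. Since $\varphi$ vanishes when one of its arguments does, (\ref{gt}) gives
\be\label{split}
\|A\|_q^q\le\sum_iN_{ii}+\sum_{i\in I,\,j\in J}\ \sum_{\alpha\in K_i,\,\beta\in K_j}w_{\alpha\beta}\,\varphi(g_\alpha,h_\beta).
\ee
If $\{i,j\}\notin E$, then $G_iG_j=0$ and all weights in the inner sum vanish.

For an edge $\{i,j\}$, apply Lemma \ref{lem:im} to the set $K_i\times K_j$ with the measure $w$. It provides $x_{ij},x_{ji}\ge0$ such that the inner sum in (\ref{split}) is at most $\varphi(x_{ij},x_{ji})$, and
$$
x_{ij}^q\le\sum_{K_i\times K_j}w_{\alpha\beta}g_\alpha^q,\qquad
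x_{ji}^q\le\sum_{K_i\times K_j}w_{\alpha\beta}h_\beta^q,\qquad
(x_{ij}x_{ji})^{q/2}=\trace G_i^{q/2}G_j^{q/2}.
$$
As $w$ is doubly stochastic, the first two relations give $\sum_jx_{ij}^q\le\trace G_i^q\le N_{ii}$ at every vertex of either class. The third, together with (\ref{alt}), gives $(x_{ij}x_{ji})^{q/2}\le N_{ij}$. So (\ref{constr}) holds, and $\oU(N)$ is at most the right-hand side of (\ref{bip}).

Conversely, let the $x_{ij}$ satisfy (\ref{constr}). For each edge take the $d\times d$ matrix with scalar blocks whose only non-zero part, in rows and columns $i$ and $j$, is
$$
\twomat{x_{ij}}{\sqrt{x_{ij}x_{ji}}}{\sqrt{x_{ij}x_{ji}}}{x_{ji}}.
$$
Its $q$-norm is $x_{ij}+x_{ji}$. Let $A$ be the direct sum of these matrices and of the diagonal matrix with entries $(N_{ii}-\sum_jx_{ij}^q)^{1/q}$. Then $N(A)\le N$ and $\|A\|_q^q=\sum_iN_{ii}+\sum_E\varphi(x_{ij},x_{ji})$. The set defined by (\ref{constr}) is compact, so the maximum is attained. This proves Theorem \ref{th:bip}.

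%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th:unc}}\label{sec:unc}

A \textit{pattern} is a finite set $\Omega$ with a symmetric irreflexive relation $\perp$. A family $(Y_i)_{i\in\Omega}$ of PSD matrices is \textit{compatible} if $Y_iY_j=0$ whenever $i\perp j$. Let $\lambda(\Omega)$ be the least constant such that
$$
\Big\|\sum_iY_i\Big\|_2^2\le\lambda(\Omega)\sum_i\|Y_i\|_2^2
$$
for all compatible families, in all dimensions. An \textit{$L$-packing} is a compatible family of orthogonal projections, on a non-zero space, with sum $L\id$.

The proof rests on two Propositions, which are established in Sections \ref{sec:games} and \ref{sec:data}.

\begin{proposition}\label{prop:games}
An algorithm assigns to each Turing machine a pattern $\Omega$ with $|\Omega|\ge2$ and an integer $L\ge1$, with the following properties. If the machine halts, then $\Omega$ has an $L$-packing. If it does not halt, then $\lambda(\Omega)\le L-1/8$.
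\end{proposition}

A pattern only says which blocks vanish. To use $\Phi$ we must give it the exact norms of all blocks, and these must be admissible whether or not the machine halts. The second Proposition supplies such data.

\begin{proposition}\label{prop:data}
Let $1<q<2$, and fix an integer $\kappa\ge(2q+2)/(2-q)$. From a non-empty pattern $\Omega$ and an integer $L\ge1$ one can compute a finite non-empty list of admissible rational matrices, of size $|\Omega|^{\kappa+1}$ and with positive diagonal, such that:
\begin{itemize}
\item[(a)] if $\Omega$ has an $L$-packing, then $U(N)\ge L^q$ for some $N$ in the list;
\item[(b)] $\oU(N)\le3L\,\lambda(\Omega)^{q-1}$ for every $N$ in the list.
\end{itemize}
\end{proposition}

We widen the gap in Proposition \ref{prop:games} by taking powers, as is usual for the independent set problem \cite{gj}. Make $\Omega^r$ a pattern by letting $\perp$ hold between two tuples if it holds in at least one coordinate. Tensor products of the projections in an $L$-packing of $\Omega$ form an $L^r$-packing of $\Omega^r$. Moreover,
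\be\label{power}
\lambda(\Omega^r)\le\lambda(\Omega)^r.
\ee
To see this, let $(Y_{ij})$, with $i\in\Omega$ and $j\in\Omega^{r-1}$, be compatible. The sums $\sum_jY_{ij}$ form a compatible family on $\Omega$, and for each $i$ the family $(Y_{ij})_j$ is compatible on $\Omega^{r-1}$. Hence $\lambda(\Omega^r)\le\lambda(\Omega)\lambda(\Omega^{r-1})$.

Given a Turing machine, construct $\Omega$ and $L$. Let $m_r$ be the maximum of $\Phi(N)/L^{rq}$ over the list that Proposition \ref{prop:data} assigns to $(\Omega^r,L^r)$. For $r=1,2,\ldots$, compute a rational approximation to $m_r$ with error at most $1/8$, and stop if it is less than $3/4$. Each step terminates, because the list is finite and its members are admissible.

If the machine halts, then $m_r\ge1$ for every $r$ by (a), and our procedure never stops. If the procedure stopped for every non-halting machine, running it alongside the machine would decide the halting problem. So there is a non-halting machine for which it never stops. For this machine, $m_r\ge1/2$ for every $r$.

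On the other hand, (b) and (\ref{power}) show that every $N$ in the $r$th list satisfies
$$
\oU(N)\le3\rho^rL^{rq},\qquad \rho=\Big(1-\frac1{8L}\Big)^{q-1}<1.
$$
Thus, for each $r$, some $N$ of size $d=|\Omega|^{(\kappa+1)r}$ has $\Phi(N)\ge\rho^{-r}\,\oU(N)/6$. Choose $\varepsilon>0$ with $|\Omega|^{(\kappa+1)\varepsilon}<1/\rho$. Then $\rho^{-r}/6\ge d^\varepsilon$ for all large $r$, which proves Theorem \ref{th:unc}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Patterns from nonlocal games}\label{sec:games}

Here we prove Proposition \ref{prop:games}. A \textit{game} consists of a finite set $X$ of questions, a finite non-empty set of answers for each question, a rational probability distribution $\pi$ on $X\times X$, and a set of losing tuples $(x,y,a,b)$, each with $\pi(x,y)>0$. A \textit{measurement system} is a family of orthogonal projections $P^x_a$ on some $\C^D$, $D\ge1$, with $\sum_aP^x_a=\id$ for each $x$.

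We use the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen \cite{mip}, in its synchronous form (see also \cite[Theorem 3.2]{ms}). It provides an algorithm that turns a Turing machine into a game with the following properties.
\begin{itemize}
\item[(i)] If the machine halts, there is a measurement system with $P^x_aP^y_b=0$ for every losing tuple $(x,y,a,b)$.
\item[(ii)] If it does not halt, then for every measurement system and every $D\times D$ matrix $\psi$ with $\|\psi\|_2=1$,
$$
\sum_{(x,y,a,b)\ {\rm losing}}\pi(x,y)\,\|P^x_a\psi P^y_b\|_2^2\ge\frac12.
$$
\end{itemize}
Statement (i) is the existence of a perfect finite-dimensional synchronous strategy. Statement (ii) holds because the quantum value is at most $1/2$: regard $\psi$ as a unit vector in $\C^D\otimes\C^D$, and let the two players measure with $P^x_a$ and $(P^y_b)^T$.

Our pattern is essentially the game graph of Man\v{c}inska, Roberson and Varvitsiotis \cite{mrv}, which was also used in \cite{mssv} to prove undecidability for independent set games. First add to the game a question with two answers that is never asked. This preserves (i) and (ii), and ensures $|\Omega|\ge2$ below. Put $L=|X|$. Let $\Omega$ consist of the pairs $(x,a)$ for which $(x,x,a,a)$ is not losing. Declare $(x,a)\perp(y,b)$ if $x=y$ and $a\ne b$, or if one of $(x,y,a,b)$ and $(y,x,b,a)$ is losing.

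If the machine halts, the projections in (i) are compatible, and they vanish for $(x,a)\notin\Omega$. So they form an $L$-packing.

Suppose that the machine does not halt. Let $(Y^x_a)$ be a compatible family with sum $Y\ne0$, and set $Y^x_a=0$ for $(x,a)\notin\Omega$. Let $Q^x_a$ be the projection onto the range of $Y^x_a$. For fixed $x$ these projections are mutually orthogonal. Hence
$$
\Pi_x(Z)=\sum_aQ^x_aZQ^x_a
$$
is an orthogonal projection for the Hilbert--Schmidt inner product, and it fixes $\sum_aY^x_a$. Put $\psi=Y/\|Y\|_2$ and $\delta_x=\|\psi-\Pi_x(\psi)\|_2$, so that $\|\Pi_x(\psi)\|_2^2=1-\delta_x^2$. By the Cauchy--Schwarz inequality,
\be\label{cs}
\|Y\|_2^2=\Big(\sum_x\Big\langle\sum_aY^x_a,\ \Pi_x(\psi)\Big\rangle\Big)^2
\le\Big(L-\sum_x\delta_x^2\Big)\sum_{x,a}\|Y^x_a\|_2^2.
\ee
It remains to show that $\sum_x\delta_x^2\ge1/8$.

Put $Q^x=\sum_aQ^x_a$. For each $x$, add $\id-Q^x$ to one of the $Q^x_a$, to obtain a measurement system $P^x_a$. Fix $x$ and $y$, and let $Z=\Pi_x(\psi)Q^y$. Since $\Pi_y(\psi)(\id-Q^y)=0$,
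$$
\psi-Z=(\psi-\Pi_x(\psi))Q^y+(\psi-\Pi_y(\psi))(\id-Q^y),
$$
so $\|\psi-Z\|_2\le\delta_x+\delta_y$. For a losing tuple,
$$
P^x_aZP^y_b=Q^x_a\psi\,Q^x_aQ^y_b=0.
$$
The maps $W\mapsto P^x_aWP^y_b$ are mutually orthogonal projections as $(a,b)$ varies. Summing over the pairs $(a,b)$ that lose on $(x,y)$, we get
$$
\sum\|P^x_a\psi P^y_b\|_2^2=\sum\|P^x_a(\psi-Z)P^y_b\|_2^2
\le(\delta_x+\delta_y)^2\le4\sum_{z\in X}\delta_z^2.
$$
Averaging over $\pi$ and using (ii) gives $\sum_z\delta_z^2\ge1/8$. By (\ref{cs}), $\lambda(\Omega)\le L-1/8$, as required.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prescribing the norms of all blocks}\label{sec:data}

We turn to Proposition \ref{prop:data}. Let $\Omega=\{1,\ldots,n\}$ and $R=n^\kappa$. Blocks will be indexed by pairs $(i,\alpha)$ with $i\in\Omega$ and $1\le\alpha\le R$. Splitting each index into $R$ parts makes the off-diagonal norms small. Because $q<2$, they become small enough for admissibility to be automatic.

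\begin{lemma}\label{lem:adm}
Let $N$ have diagonal entries at least $1/(nR)$, and off-diagonal entries $N_{(i,\alpha),(j,\beta)}=\gamma_{ij}R^{-2}$, where $\gamma_{ii}=0$ and $0\le\gamma_{ij}=\gamma_{ji}\le1$. Then $N$ is admissible.
\end{lemma}
\textit{Proof.}
Let $F$ be the $R\times R$ Fourier matrix with entries of modulus one. Its operator norm is $R^{1/2}$. Define a Hermitian matrix $B$ of size $nR$ as follows. For $i<j$, its $(i,j)$ submatrix of size $R\times R$ is $(\gamma_{ij}R^{-2})^{1/q}F$. Its $(i,i)$ submatrix is diagonal, and carries the $q$th roots of the corresponding diagonal entries of $N$.

The off-diagonal part of $B$ has operator norm at most $nR^{1/2-2/q}$. The diagonal entries are at least $(nR)^{-1/q}$. The first number does not exceed the second, because $R^{2-q}\ge n^{2q+2}$. Hence $B\ge0$, and the partition into scalar blocks gives $N(B)=N$.
\qed

For each vector $h$ of $n$ positive integers with $\sum_ih_i\le n(L+2)$, define a matrix $N^h$. Its diagonal entry at $(i,\alpha)$ is $h_i/(nR)$. Its off-diagonal entry at $((i,\alpha),(j,\beta))$ is 0 if $i=j$ or $i\perp j$, and $R^{-2}$ otherwise. These finitely many matrices make up the list. They are admissible by Lemma \ref{lem:adm}.

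To prove (a), let $(P_i)$ be an $L$-packing on $\C^D$, and write $\tau=D^{-1}\trace$. On $(\C^R)^{\otimes n}$, let $E_{i\alpha}$ act as the projection onto the $\alpha$th basis vector in the $i$th factor, and as the identity in the others. Put
$$
G_{i\alpha}=(DR^n)^{-1/q}\,P_i\otimes E_{i\alpha},
$$
and let $A$ be the associated block matrix. The sum of the $G_{i\alpha}$ is $(DR^n)^{-1/q}L\id$, so $\|A\|_q^q=L^q$ by (\ref{gram}).

The diagonal entries of $N(A)$ are $\tau(P_i)/R$. Its off-diagonal entries vanish for $i=j$, and equal $\tau((P_iP_jP_i)^{q/2})R^{-2}$ for $i\ne j$. The latter lie in $[0,R^{-2}]$ and vanish when $i\perp j$.

Choose $h_i=\lceil n\tau(P_i)\rceil+1$. Since $\sum_i\tau(P_i)=L$, the matrix $N^h$ is in the list. The difference $N^h-N(A)$ satisfies the hypotheses of Lemma \ref{lem:adm}, so it equals $N(B)$ for some $B\ge0$. Then $N(A\oplus B)=N^h$, and
$$
U(N^h)\ge\|A\oplus B\|_q^q\ge L^q.
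$$

To prove (b), let $A\ne0$ be PSD with $N(A)\le N^h$, and let $G_{i\alpha}$ be as in (\ref{gram}). Put $Y_i=\sum_\alpha G_{i\alpha}^{q/2}$. The zero entries of $N^h$ show that $(Y_i)$ is compatible, and that the summands of each $Y_i$ have orthogonal ranges. Consequently
$$
\sum_i\|Y_i\|_2^2=S\le\frac1n\sum_ih_i\le3L.
$$
Proposition \ref{prop:sum}, with unit weights, now gives
$$
\|A\|_q^q\le S^{2-q}\big(\lambda(\Omega)S\big)^{q-1}\le3L\,\lambda(\Omega)^{q-1}.
$$
This proves Proposition \ref{prop:data}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final Remark}

Theorem \ref{th:sharp} leaves a small gap at non-integer $t>2$. We have not been able to decide whether $\|A\|_q^q\le S\ell(t)$ always holds for $1<q<2$, which would close it. The corresponding lower bound $\|A\|_q^q\ge S\ell(t)$ is false for every $q>4$, as the following example shows.

Fix an integer $k>(q-2)/(q-4)$. Let the $G_i$ consist of $k-1$ copies of the identity on $\C^r$, together with the $r+1$ rank-one projections onto the vertices of a regular simplex centred at the origin. Their sum is $\mu\id$, with $\mu=k+1/r$, and distinct unit vertices have inner product $-1/r$. By (\ref{gram}),
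$$
\|A\|_q^q=r\mu^q,\qquad S=r\mu,\qquad T=r\mu^2-r(r+1)(r^{-2}-r^{-q}).
$$
As $r\to\infty$, we have $t=k+(1-1/k)/r+o(1/r)$, and therefore
$$
r\Big(\ell(t)-\frac{\|A\|_q^q}{S}\Big)\longrightarrow
\Big(1-\frac1k\Big)\big((k+1)^{q-1}-k^{q-1}\big)-(q-1)k^{q-2}.
$$
By Taylor's formula, the limit is at least
$$
(q-1)k^{q-2}\Big[\Big(1-\frac1k\Big)\Big(1+\frac{q-2}{2k}\Big)-1\Big],
$$
which is positive by the choice of $k$. For $q>4$, then, the direct sums of Section \ref{sec:sharp} are not always extremal for given $S$ and $T$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
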